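\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigdefinition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lw}{\operatorname{lw}}
\newcommand{\vol}{\operatorname{vol}}

\title{Reeb chords and integer differences on Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viterbo asked whether there is a constant $A$ such that every rational Lagrangian in $\C^{n}$ with rationality constant above $A$ contains two points which differ by a vector of Gaussian integers. We show that no constant works in all dimensions. One must have $A\ge \frac12 (n!)^{1/n}$, so $A=1$ fails for every $n\ge 4$. The Lagrangians are swept out by Legendrians without short Reeb chords, as in the work of Bro\'ci\'c and Cant. For Lagrangians lying over a convex body $X$ and real integer differences, we show that the optimal constant is the lattice width of $X$, up to a factor of two. We do not decide whether a constant exists in each fixed dimension.
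\end{abstract}

\maketitle

\section{Introduction}

\subsection{The constant in Viterbo's question}

Let $K\subset \C^{n}$ be a closed, connected, embedded Lagrangian. This paper asks how large the periods of $K$ can be if $K$ is disjoint from all of its translates by a lattice.

We fix some notation before stating the result.
\begin{itemize}
\item Points of $\C^{n}$ are written $q+ip$. The symplectic form is $\omega=dq\wedge dp$, with primitive $\lambda=\frac12(q\,dp-p\,dq)$.
\item $K$ is \emph{rational} if the periods of $\lambda|_{K}$ form a group $\tau\Z$ with $\tau>0$. The number $\tau=\tau(K)$ is its \emph{rationality constant}.
\item $B(c)\subset \C^{n}$ is the open ball $\{\pi|z|^{2}<c\}$, whose volume is $c^{n}/n!$. The closed disk of area $a$ is denoted $D(a)\subset \C$.
\item Given a discrete subgroup $\Gamma$, a set is \emph{$\Gamma$-free} if no two distinct points of it differ by an element of $\Gamma$.
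\end{itemize}

\begin{bigdefinition}
The number $A(n)\in(0,\infty]$ is the supremum of $\tau(K)$ over all $\Z[i]^{n}$-free rational Lagrangians $K\subset \C^{n}$.
\end{bigdefinition}

A $\Z[i]$-free closed curve bounds a $\Z[i]$-free disk, so $A(1)=1$. Products of curves show that $A(n)\ge 1$ for all $n$. A question of Viterbo, recorded in \cite{ACLS}, asks for a constant $A\ge 1$ such that every rational Lagrangian with $\tau(K)>A$ contains two distinct points whose difference lies in $\Z[i]^{n}$. This would be a Lagrangian analogue of Blichfeldt's theorem in the geometry of numbers.

Our main result is:

\begin{theorem}\label{thm:main}
Let $n\ge 2$, and let $\Gamma\subset \C^{n}$ be any lattice of covolume $1$. For every
\begin{equation*}
0<\tau<\tfrac12 (n!)^{1/n}
\end{equation*}
there is a $\Gamma$-free Lagrangian diffeomorphic to $S^{1}\times S^{n-1}$ with rationality constant $\tau$. In particular, $A(n)>n/(2e)$, and $A(n)>1$ for all $n\ge 4$.
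\end{theorem}

The answer to Viterbo's question is therefore negative if $A$ is to be independent of $n$. The question can also be read with $A$ depending on $n$, in which case it asks whether $A(n)<\infty$. \emph{We do not settle that version.} For it, we obtain the lower bound above, together with upper bounds of the same order under a convexity hypothesis.

\subsection{Lagrangians over a convex body}

Atallah, Chass\'e, Leclercq and Shelukhin \cite{ACLS} give a positive answer for Lagrangians contained in $\R^{n}+iX$ with $X$ fixed, and they find a difference vector which is real. Our second result identifies how the constant depends on $X$.

Recall that the \emph{lattice width} of a convex body $X\subset \R^{d}$ is:
\begin{equation*}
\lw(X)=\min_{v\in \Z^{d}\setminus 0}\Big(\max_{p\in X}v\cdot p-\min_{p\in X}v\cdot p\Big).
\end{equation*}

\begin{theorem}\label{thm:width}
Let $X\subset \R^{n}$ be a convex body, $n\ge 2$. Let $A(X)$ be the supremum of $\tau(K)$ over all $\Z^{n}$-free rational Lagrangians $K\subset \R^{n}+iX$, where $\Z^{n}\subset\R^n$ is the real lattice. Then:
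\begin{equation*}
\tfrac12\lw(X)\le A(X)\le \lw(X).
\end{equation*}
\end{theorem}

Products of curves show that the upper bound is an equality when $X$ is the unit cube. The same arguments determine the order of growth in Viterbo's question when the convex hull is taken into account.

\begin{corollary}\label{cor:convex}
For $n\ge 2$, let $A_{\mathrm{cvx}}(n)$ be the supremum of $\tau(K)$ over rational Lagrangians $K\subset \C^{n}$ whose convex hull is $\Z[i]^{n}$-free. Then:
\begin{equation*}
\frac{n}{4\pi e}\le A_{\mathrm{cvx}}(n)\le \frac{4n+2}{\pi}.
\end{equation*}
\end{corollary}

The lower bound in Corollary \ref{cor:convex} is a second proof that $A(n)\to\infty$. Unlike the proof of Theorem \ref{thm:main}, it uses only linear symplectic maps.

\subsection{Examples}

\subsubsection{The Leech lattice}

Write the Leech lattice as $M\Z^{24}$. It is self-dual, and its shortest non-zero vectors have length $2$. Let $\gamma\subset(0,1)\times(-1,1)$ be a simple closed curve enclosing area $\tau<2$, and set:
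\begin{equation*}
K=\{\,r\,M^{T}x+i\,s\,M^{-1}x \;:\; x\in S^{23},\ (r,s)\in \gamma\,\}.
\end{equation*}
On $K$ we have $p\,dq=s\,dr$, so $K$ is a Lagrangian with rationality constant $\tau$. If two points of $K$ differ by a Gaussian integer vector, then $rx-r'x'$ and $sx-s'x'$ are Leech vectors of length less than $2$, and so the points coincide. Thus $A(24)\ge 2$ by an explicit formula.

\subsubsection{Other topological types}

The phenomenon is not special to spheres.

\begin{theorem}\label{thm:topology}
For every finitely presented group $G$ there is $c>0$ with the following property. For all large $n$, there is a $\Z[i]^{n}$-free rational Lagrangian $K\subset \C^{n}$ with $\pi_{1}(K)\simeq G\times \Z$ and $\tau(K)\ge cn$.
\end{theorem}

\subsection{Methods of proof}\label{sec:methods}

Bro\'ci\'c and Cant \cite{BC}, developing a construction of Mohnke \cite{Mohnke}, observe that a Legendrian $\Lambda$ without Reeb chords of length up to $a$ sweeps out an exact copy of $\Lambda\times D(a)$. They bound the length of chords by obstructing such embeddings. We use their construction to produce large Lagrangians, and we give a name to its output.

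\begin{definition}\label{def:sweep}
Let $\Lambda$ be a closed connected manifold of dimension $n-1$. A \emph{sweep of $\Lambda$ of area $a$} is an embedding
\begin{equation*}
\varphi:\Lambda\times U\to \C^{n}
\end{equation*}
such that $\varphi^{*}\lambda-\lambda_{U}$ is exact. Here $U\subset \R^{2}$ is an open set of area $a$ diffeomorphic to a disk, and $\lambda_{U}$ is the pullback of a primitive of its area form.
\end{definition}

\begin{lemma}\label{lem:lagrangian}
The image of a sweep of $\Lambda$ of area $a$ contains, for each $\tau\in(0,a)$, a Lagrangian diffeomorphic to $\Lambda\times S^{1}$ with rationality constant $\tau$.
\end{lemma}

\begin{proof}
Choose a smooth simple closed curve $\gamma\subset U$ enclosing area $\tau$. The form $\lambda_{U}$ is closed on $\Lambda\times \gamma$, so $\varphi(\Lambda\times \gamma)$ is Lagrangian. The period of $\lambda$ on a loop is $\tau$ times the degree of its projection to $\gamma$.
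\end{proof}

The first step is to find sweeps whose area does not decay with the dimension. We parametrize the Reeb flow on the unit sphere $S^{2n-1}$ as $x\mapsto e^{2\pi i t}x$, so that its period is $1$.

\begin{theorem}\label{thm:sweep-ball}
Let $\Lambda\subset S^{2n-1}$ be a closed connected Legendrian with no non-constant Reeb chord of length less than $a$. Then $B(c)$ contains a sweep of $\Lambda$ of area $ac$, for every $c>0$.
\end{theorem}

The real sphere $S^{n-1}\subset S^{2n-1}$ satisfies the hypothesis with $a=1/2$ in every dimension. On the other hand, a ball of volume $1$ has capacity $(n!)^{1/n}>n/e$. The second step is to exploit this discrepancy by placing such a ball inside a torus.

\begin{theorem}\label{thm:transplant}
Let $n\ge 2$, and suppose that $B(1)\subset\C^n$ contains a sweep of $\Lambda$ of area $a$. Let $\Gamma$ be a lattice of covolume $1$. Then for each $0<\tau<a\,(n!)^{1/n}$ there is a $\Gamma$-free Lagrangian diffeomorphic to $\Lambda\times S^{1}$ with rationality constant $\tau$.
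\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The point $e^{2\pi i t}x$, with $x\in S^{n-1}$, is real only if $t\in \frac12\Z$. Apply Theorem \ref{thm:sweep-ball} with $a=1/2$ and $c=1$, and then Theorem \ref{thm:transplant}. The final assertions hold because $(n!)^{1/n}$ is increasing, is larger than $n/e$, and equals $24^{1/4}>2$ for $n=4$.
\end{proof}

For Theorem \ref{thm:width} we need a sweep adapted to a convex body which has no center of symmetry. It is obtained by letting $p$ run along the segment between two opposite support points.

\begin{theorem}\label{thm:sweep-convex}
Let $X\subset \R^{n}$ be a convex body, $n\ge 2$, and let $a<\frac12\lw(X)$. There is a $\Z^{n}$-free convex set $Q\subset \R^{n}$ such that $Q+iX$ contains a sweep of $S^{n-1}$ of area greater than $a$.
\end{theorem}

All of our upper bounds come from the following estimate, which involves a single vector.

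\begin{theorem}\label{thm:one-vector}
Let $v\in \C^{n}\setminus 0$, and let $K$ be a $\Z v$-free rational Lagrangian. Then:
\begin{equation*}
\tau(K)\le \max_{z\in K}\omega(v,z)-\min_{z\in K}\omega(v,z).
\end{equation*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:width}]
The lower bound follows from Theorem \ref{thm:sweep-convex} and Lemma \ref{lem:lagrangian}, since $Q+iX$ is $\Z^{n}$-free. For the upper bound, apply Theorem \ref{thm:one-vector} to a vector $v\in \Z^{n}$ which attains $\lw(X)$, and note that $\omega(v,q+ip)=v\cdot p$.
\end{proof}

\subsection{Survey of related results}

\subsubsection{Rationality constants}

The closest earlier result is the partial answer of \cite{ACLS} mentioned above. Upper bounds on rationality constants go back to Sikorav \cite{Sikorav} and Chekanov \cite{Chekanov}. Further bounds, using a truncated Viterbo restriction map, appear in \cite{Zhou} and \cite{BC}.

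Theorem \ref{thm:one-vector} is a short consequence of Sikorav's theorem. It exploits a circle action with non-contractible orbits, as do \cite{Irie} and the invertible classes of \cite{BC}. The new content of Theorem \ref{thm:width} is that this bound is always sharp to within a factor of two.

\subsubsection{Large balls in tori}

The Lagrangians $\gamma\cdot S^{n-1}\subset \C^{n}$ used for Theorem \ref{thm:main} are classical; see \cite{ALP}. So is the existence of balls of capacity of order $n$ in tori of volume $1$, which follows from \cite{BS}. We use the optimal statement, due to Entov and Verbitsky \cite{EV}, who build on \cite{LMS}. Theorem \ref{thm:main} results from combining these two facts. The averaging argument in \S\ref{sec:gon} is the standard one from the geometry of numbers.

\subsubsection{Convex bodies}

Lattice width is compared with the Gromov width in \cite{AHN}. Capacities of products of a convex body with the polar of a norm ball are related to Bang's plank problem in \cite{AKP}. The sweep in Theorem \ref{thm:sweep-convex} lies in such a product.

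\subsubsection{Tori}

A rational Lagrangian torus in $B(c)$ has $\tau\le c/n$, by Cieliebak and Mohnke \cite{CM}. A torus obtained as in Theorem \ref{thm:transplant} therefore has $\tau<1$. We do not know whether a constant independent of $n$ exists for Lagrangian tori, or whether $A(2)$ and $A(3)$ exceed $1$.

\section{Proofs}

We construct the sweeps in \S\ref{sec:ball} and \S\ref{sec:convex}, and move them into tori in \S\ref{sec:torus}. Theorem \ref{thm:one-vector} is proved in \S\ref{sec:upper}, and Corollary \ref{cor:convex} in \S\ref{sec:gon}. Throughout we use the fact that $\lambda+p\,dq$ is exact.

\subsection{From Legendrians to sweeps in a ball}\label{sec:ball}

We prove Theorem \ref{thm:sweep-ball}. Since the Reeb flow has period $1$, we have $a\le 1$. Consider the sector:
\begin{equation*}
U=\{re^{2\pi i t}:0<\pi r^{2}<c,\ 0<t<a\}\subset \C,
\end{equation*}
which has area $ac$. Define $\varphi:\Lambda\times U\to B(c)$ by $\varphi(x,\zeta)=\zeta x$.

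Suppose that $\zeta x=\zeta'x'$. Then $|\zeta|=|\zeta'|$, and $x'=e^{2\pi i t}x$ for $t$ the difference of the two angular parameters. Since $|t|<a$, the absence of short chords gives $t=0$. Hence $\varphi$ is injective.

The space $T_{x}\Lambda$ is orthogonal to $\C x$, so $\varphi$ is an immersion. Moreover, $\varphi$ is a proper map into $B(c)$ minus the closed set $\{\zeta x:\zeta\in \partial U,\ x\in\Lambda\}$. Indeed, the argument above shows that the image of $\varphi$ misses this set. Thus $\varphi$ is an embedding.

Finally, write $\lambda=\frac12\operatorname{Im}(\bar z\cdot dz)$ and compute:
\begin{equation*}
\varphi^{*}\lambda=\tfrac12\operatorname{Im}(\bar\zeta\,d\zeta)+\tfrac12|\zeta|^{2}\operatorname{Im}(\bar x\cdot dx).
\end{equation*}
The last term vanishes because $\Lambda$ is Legendrian. The first term is a primitive of the area form on $U$.\hfill$\square$

\subsection{From balls to tori}\label{sec:torus}

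The external input is the following theorem, which we state for a single ball.

\begin{proposition}[Entov--Verbitsky \cite{EV}]\label{prop:EV}
Let $T$ be a complex torus of complex dimension $n\ge 2$, equipped with a K\"ahler form. Every closed round ball in $\C^{n}$ whose volume is less than that of $T$ embeds symplectically into $T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:transplant}]
Choose $c$ with $\tau/a<c<(n!)^{1/n}$. After dilation by $\sqrt{c}$, the ball $B(c)$ contains a sweep of $\Lambda$ of area $ac>\tau$. By Lemma \ref{lem:lagrangian}, it contains a Lagrangian $K_{0}\simeq \Lambda\times S^{1}$ with $\tau(K_{0})=\tau$.

The ball $B(c)$ has volume $c^{n}/n!<1$. Proposition \ref{prop:EV} therefore provides a symplectic embedding $\psi:B(c)\to \C^{n}/\Gamma$. As the ball is simply connected, $\psi$ lifts to a symplectic embedding $\tilde\psi:B(c)\to \C^{n}$. The image of $\tilde\psi$ is $\Gamma$-free, because $\psi$ is injective.

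The form $\tilde\psi^{*}\lambda-\lambda$ is closed on the ball, and hence exact. Thus $K=\tilde\psi(K_{0})$ has the same periods as $K_{0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:topology}]
Choose a closed connected manifold $N$ with $\pi_{1}(N)\simeq G$, and embed it in the open unit ball of some $\R^{m}$. Choose $\rho>0$ so that the normal exponential map of $N$ embeds the open normal disk bundle of radius $\rho$ into that ball. The same $\rho$ works for $N\subset \R^{m}\subset\R^{n}$, for every $n\ge m$.

Let $\Lambda$ be the unit normal bundle of $N$ in $\R^{n}$. For $n\ge m+3$, it is connected and $\pi_{1}(\Lambda)\simeq G$. For $(x,\nu)\in \Lambda$ and $(r,s)\in(0,\rho)\times(-1,1)$, set:
\begin{equation*}
\varphi(x,\nu,r,s)=(x+r\nu)+i\,s\nu.
\end{equation*}
The real part smoothly determines $(x,\nu,r)$, and then $s=p\cdot \nu$. Hence $\varphi$ is an embedding. Since $\nu\cdot dx=0$ and $\nu\cdot d\nu=0$, we have $\varphi^{*}(p\,dq)=s\,dr$.

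Thus $\varphi$ is a sweep of area $2\rho$ inside $B(2\pi)$. After dilation, $B(1)$ contains a sweep of area $\rho/\pi$. Theorem \ref{thm:transplant} gives the result with $c=\rho/(\pi e)$.
\end{proof}

\subsection{Sweeps over a convex body}\label{sec:convex}

We prove Theorem \ref{thm:sweep-convex}. For each $\epsilon>0$, there is a convex body which lies inside $X$, contains a translate of $(1-\epsilon)X$, and has a support function that is smooth away from the origin; see \cite[\S3.4]{Schneider}. Lattice width is monotone, translation invariant and homogeneous. We may therefore assume that the support function
\begin{equation*}
h(u)=\max_{p\in X}u\cdot p
\end{equation*}
of $X$ itself is smooth on $\R^{n}\setminus 0$. Then $\nabla h$ is homogeneous of degree zero, takes values in $X$, and satisfies $u\cdot\nabla h(u)=h(u)$.

The function $w(u)=h(u)+h(-u)$ is a norm, and its minimum on $\Z^{n}\setminus 0$ is $L=\lw(X)$. Set:
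\begin{equation*}
\Lambda=\{w=1\}\simeq S^{n-1},\qquad Q=\{w<L/2\},\qquad U=(0,L/2)\times(0,1).
\end{equation*}
The convex set $Q$ is $\Z^{n}$-free, by the triangle inequality. Define $\varphi:\Lambda\times U\to \C^{n}$ by:
\begin{equation*}
\varphi(u,r,s)=ru+i\big(s\,\nabla h(u)+(1-s)\,\nabla h(-u)\big).
\end{equation*}
Its image lies in $Q+iX$, since $X$ is convex.

\begin{lemma}
The map $\varphi$ is a sweep of area $L/2$.
\end{lemma}

\begin{proof}
At the point $q+ip=\varphi(u,r,s)$ we have:
\begin{equation*}
p\cdot u=s\,h(u)-(1-s)\,h(-u)=s-h(-u).
\end{equation*}
The formulas $r=w(q)$, $u=q/w(q)$ and $s=p\cdot u+h(-u)$ therefore define a smooth left inverse of $\varphi$ near its image. Hence $\varphi$ is an embedding.

By homogeneity:
\begin{equation*}
\nabla h(u)\cdot d(ru)=d\big(r\,h(u)\big),\qquad \nabla h(-u)\cdot d(ru)=-d\big(r\,h(-u)\big).
\end{equation*}
Since $h(u)+h(-u)=1$ on $\Lambda$, it follows that:
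\begin{equation*}
\varphi^{*}(p\,dq)=s\,d\big(r\,h(u)\big)-(1-s)\,d\big(r\,h(-u)\big)=s\,dr-d\big(r\,h(-u)\big).
\end{equation*}
Thus $\varphi^{*}\lambda$ differs by an exact form from $-s\,dr$, which is a primitive of $dr\wedge ds$.
\end{proof}

Since $L/2>a$, this proves Theorem \ref{thm:sweep-convex}.\hfill$\square$

\subsection{The upper bound}\label{sec:upper}

We use the following result.

\begin{proposition}[Sikorav \cite{Sikorav}; see also \cite{Chekanov}]\label{prop:sikorav}
A closed rational Lagrangian contained in $D(a)\times \C^{n-1}$ has rationality constant at most $a$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:one-vector}]
Affine symplectic maps preserve the periods of $K$, and linear symplectic maps act transitively on non-zero vectors. We may therefore assume that $v=e_{1}$ is the first real basis vector, so that $\omega(v,z)=p_{1}$.

Let $L$ be the oscillation of $p_{1}$ on $K$, and fix $\epsilon>0$. After a translation, $p_{1}$ takes values in $[\epsilon,L+\epsilon]$ on $K$. On the half-space $\{p_{1}>0\}$, define:
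\begin{equation*}
F(z_{1},\dots,z_{n})=\Big(\sqrt{p_{1}/\pi}\;e^{-2\pi i q_{1}},\,z_{2},\dots,z_{n}\Big).
\end{equation*}
The first component pulls back the form $\lambda$ on $\C$ to $-p_{1}dq_{1}$. Hence $F^{*}\lambda-\lambda$ is exact, and $F$ is a local symplectomorphism.

Two points have the same image under $F$ exactly when they differ by an element of $\Z e_{1}$. Since $K$ is $\Z e_{1}$-free, $F(K)$ is an embedded Lagrangian. It lies in $D(L+\epsilon)\times \C^{n-1}$ and has the same periods as $K$. Proposition \ref{prop:sikorav} gives $\tau(K)\le L+\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

\subsection{Geometry of numbers}\label{sec:gon}

Corollary \ref{cor:convex} is deduced from two estimates on the lattice width of a $\Z^d$-free convex body.

\begin{lemma}\label{lem:wide}
For $n\ge 2$ and $L<n/(2\pi e)$, there is a $\Z^{n}$-free ellipsoid $X\subset \R^{n}$ with $\lw(X)>L$.
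\end{lemma}

\begin{proof}
Let $\kappa_{n}$ be the volume of the unit ball in $\R^{n}$. The inequality $\Gamma(x+1)\ge (x/e)^{x}$ gives $\kappa_{n}^{-2/n}\ge n/(2\pi e)$. We can therefore choose $\rho$ with $\rho^{2}>L$ and $\kappa_{n}\rho^{n}<1$.

By Siegel's mean value theorem \cite{Siegel}, a random lattice of covolume $1$ has on average $\kappa_{n}\rho^{n}$ non-zero vectors of length at most $\rho$. The same holds for the dual lattice, since duality preserves the invariant measure. The sum of the two counts is an even integer with mean less than $2$. Hence there is a lattice $M\Z^{n}$ such that neither it nor its dual $M^{-T}\Z^{n}$ has such a vector.

Set $X=\{p:|Mp|\le \rho/2\}$. The condition on $M\Z^{n}$ shows that $X$ is $\Z^{n}$-free. The width of $X$ in the direction of a non-zero integer vector $v$ is $\rho\,|M^{-T}v|>\rho^{2}>L$.
\end{proof}

\begin{lemma}\label{lem:narrow}
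A $\Z^{d}$-free convex body $C\subset \R^{d}$ satisfies $\lw(C)\le 2(d+1)/\pi$.
\end{lemma}

\begin{proof}
The symmetric body $E=C-C$ contains no non-zero integer point, so $\vol(E)\le 2^{d}$ by Minkowski's theorem. Kuperberg \cite{Kuperberg} proves that
\begin{equation*}
\vol(E)\vol(E^{\circ})\ge \pi^{d}/d!
\end{equation*}
for every centrally symmetric convex body $E$, where $E^{\circ}$ is the polar body.

The width of $C$ in the direction $v$ is the norm of $v$ with respect to the unit ball $E^{\circ}$. A second application of Minkowski's theorem gives:
\begin{equation*}
\lw(C)^{d}\le \frac{2^{d}}{\vol(E^{\circ})}\le \Big(\frac{4}{\pi}\Big)^{d}d!.
\end{equation*}
Finally, $(d!)^{1/d}\le (d+1)/2$, by the inequality of arithmetic and geometric means.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Let $0<\tau<n/(4\pi e)$. Lemma \ref{lem:wide} provides a $\Z^{n}$-free ellipsoid $X$ with $\lw(X)>2\tau$. By Theorem \ref{thm:sweep-convex} and Lemma \ref{lem:lagrangian}, there is a Lagrangian with rationality constant $\tau$ inside $Q+iX$. This set is convex. It is $\Z[i]^{n}$-free, because both $Q$ and $X$ are $\Z^{n}$-free. The lower bound follows.

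Conversely, suppose that the convex hull of $K$ is $\Z[i]^{n}$-free. By compactness, a small closed neighborhood $C$ of the hull is a $\Z[i]^{n}$-free convex body in $\R^{2n}$. Every integer linear form on $\R^{2n}$ equals $\omega(v,\cdot)$ for some $v\in \Z[i]^{n}$. Theorem \ref{thm:one-vector} and Lemma \ref{lem:narrow} then give $\tau(K)\le \lw(C)\le (4n+2)/\pi$.
\end{proof}

\end{document}
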